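# The upper tail of the least singular value: Gaussian decay, a distribution-free bound, and Edelman's law under two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_n(A)$ be the least singular value of a real $n\times n$ random matrix. We prove three results on $\mathbb P(s_n(A)>K/\sqrt n)$. For independent standardized subgaussian entries it is at most $2e^{-cK^2}$ for all $n$ and $K$. The best previous bound was $Ce^{-cK}$, and the exponent $K^2$ is optimal. For arbitrary i.i.d. columns with covariance at most the identity, it is at most $2e^{-cK}$ for $K\le n$, with an absolute constant $c$. This is optimal in that class. For i.i.d. entries with mean zero and variance one, it converges to $e^{-K^2/2-K}$, with no further moment assumption.

## 1. Introduction

Write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of a real $n\times n$ matrix. A random variable $\xi$ is *standardized* if $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. It is *$\kappa$-subgaussian* if $\mathbb P(|\xi|>t)\le2e^{-t^2/\kappa^2}$ for all $t>0$.

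### Previous results

Rudelson and Vershynin [10] proved that, for i.i.d. standardized subgaussian entries and $K\ge2$,
$$\mathbb P\big(s_n(A)>K/\sqrt n\big)\le \frac{C\log K}{K}+c^n,\qquad c\in(0,1).$$
They also showed that $s_n(A)=O(n^{-1/2})$ in probability under a fourth moment assumption. The strongest later results known to us are the following.

* **Subgaussian entries.** Nguyen and Vu [9] improved the bound to $Ce^{-cK}$. Wei [16] proved $\mathbb P(s_{n+1-l}(A)>K/\sqrt n)\le e^{-cK}$ for $K\ge Cl$. For Gaussian matrices, Szarek [13] had shown that $s_{n+1-l}(A)\le Cl/\sqrt n$ with probability at least $1-Ce^{-cl^2}$.
* **Heavy tails.** Tatarko [15] obtained the bound $C(K^{-1/2}+n^{-1/2})$ for i.i.d. standardized entries. Fernandez and Polavarapu [7] extended Wei's estimate, with right side $e^{-c\min(K,n)}$ and $l\le(1-\delta)n$, to independent standardized entries satisfying a uniform anti-concentration condition. Their constants depend on that condition.
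* **Dependent entries.** For i.i.d. rows uniform among the $0/1$ vectors [8], or the $0/{\pm1}$ vectors [12], with exactly $d=pn$ nonzero entries and fixed $p\le1/2$, one has $\mathbb P(s_n>K\sqrt d/n)\le C_p(K^{-1/2}+d^{-1/2})$.
* **The limit law.** For an $n\times n$ matrix $\Gamma_n$ of independent standard Gaussians, Edelman [5] proved
$$\lim_{n\to\infty}\mathbb P\big(s_n(\Gamma_n)>K/\sqrt n\big)=e^{-K^2/2-K},\qquad K\ge0.\tag{1}$$
Tao and Vu [14] extended this, with a polynomial rate, to standardized entries having a sufficiently high finite moment.

The bound $e^{-cK}$ is described as sharp in [9], by comparison with the Gaussian case. However, in (1) it is $ns_n^2$, rather than $\sqrt n\,s_n$, that has an exponential tail.

### New results

**Theorem 1 (Gaussian tail).** *Let $A$ be an $n\times n$ matrix with independent standardized $\kappa$-subgaussian entries, not necessarily identically distributed. There are $c,C>0$, depending only on $\kappa$, such that*
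$$\mathbb P\big(s_n(A)>K/\sqrt n\big)\le2e^{-cK^2}\qquad\text{for all }K>0.$$
*More generally, if $1\le l\le(n+1)/2$ and $K\ge Cl$, then*
$$\mathbb P\big(s_{n+1-l}(A)>K/\sqrt n\big)\le2e^{-cK^2}.$$

This replaces the exponent $K$ of [9, 16] by $K^2$, with no additive error. By Theorem 3 below, the first bound cannot hold for all $n$ and $K$ with any $c>1/2$, whatever the law of the entries.

**Theorem 2 (Distribution-free bound).** *There is an absolute constant $c>0$ with the following property. Let the columns of the $n\times n$ matrix $A$ be i.i.d. random vectors with arbitrary mean and covariance matrix $\preceq\sigma^2I$, where $\sigma>0$. Then*
$$\mathbb P\big(s_n(A)>\sigma K/\sqrt n\big)\le2e^{-cK}\qquad\text{for }0<K\le n.$$

No independence of coordinates, anti-concentration or higher moment is assumed. Theorem 2 does not contain the result of [7], which allows columns with different laws.

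The exponent $K$ is optimal in this class. If the columns are uniform on $\{\pm\sqrt n\,e_i\}$, then $\sigma=1$, and $s_n(A)=\sqrt n$ with probability $n!/n^n\ge e^{-n}$. Given $K$, take $n=\lfloor K\rfloor+1$.

In both models of [8, 12] the rows have covariance $\preceq(d/n)I$, and $s_n\le\sqrt d$ always. Theorem 2, applied to the transpose, therefore gives
$$\mathbb P\big(s_n>K\sqrt d/n\big)\le2e^{-cK}\qquad\text{for all }1\le d\le n\text{ and }K>0.$$

**Theorem 3 (Edelman's law under two moments).** *For each $n$, let $A_n=(\xi^{(n)}_{ij})$ be an $n\times n$ matrix with independent standardized entries. Assume that*
$$\lim_{b\to\infty}\ \sup_{n,i,j}\ \mathbb E\big[(\xi^{(n)}_{ij})^2;\ |\xi^{(n)}_{ij}|>b\big]=0.\tag{2}$$
*Then, for every $K\ge0$,*
$$\lim_{n\to\infty}\mathbb P\big(s_n(A_n)>K/\sqrt n\big)=e^{-K^2/2-K}.$$
*In particular, this holds for i.i.d. copies of any standardized random variable.*

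This removes the high moment assumption from the limit theorem of [14]. We do not claim a rate of convergence.

### Methods and credit

For Theorem 1 we delete $k\asymp K$ columns and use the block version [16, 7] of the test vector of [10]. The gain comes from expressing every exceptional event through a quadratic form in all the deleted columns at once, whose deviations have probability $e^{-ck^2}$. The Schur complement identity we use is standard in work on the local Marchenko–Pastur law, for example [4].

For Theorem 2 we add columns, as [9] does with a single column. We then count the same events with a forward and a reverse martingale. This way of using exchangeability appears in learning theory in [1].

For Theorem 3 we follow the strategy of [14], which samples rows of $A^{-1}$. The new input is a bound on the resolvent diagonal that needs only (2).

## 2. Preliminaries

We write $|x|$ for the Euclidean norm, $\|M\|$ for the operator norm, and $[n]=\{1,\dots,n\}$. The values of $c,C>0$ may change from line to line. A bound $Ce^{-cx}$ on a probability can always be replaced by $2e^{-c'x}$.

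We use two standard inequalities.

**Hanson–Wright inequality** [11]. If $Y$ has independent centered $\kappa$-subgaussian coordinates and $M$ is deterministic, then
$$\mathbb P\big(|Y^TMY-\mathbb EY^TMY|\ge t\big)\le2\exp\Big(-c_\kappa\min\Big\{\frac{t^2}{\|M\|_{HS}^2},\frac t{\|M\|}\Big\}\Big).$$

**Azuma–Hoeffding inequality** (see [3]). Let $E_1,\dots,E_m$ be events adapted to a filtration, and let $p_i$ be the conditional probability of $E_i$ given the past. Then each of the events $\pm\sum_i(\mathbf 1_{E_i}-p_i)\ge a$ has probability at most $e^{-2a^2/m}$.

Now let $A$ be an $N\times n$ matrix, $N\le n$, with columns $X_1,\dots,X_n$. Let $A_J$ be the submatrix formed by the columns in $J\subset[n]$. For $\eta>0$ put
$$H(\eta)=\eta^2(A^TA+\eta^2I)^{-1},\qquad Z(\eta)=\operatorname{tr}H(\eta),\qquad G_J(\eta)=\eta^2(A_{J^c}A_{J^c}^T+\eta^2I)^{-1}.$$
Both matrices lie between $0$ and $I$, and $H(\eta)$ increases with $\eta$. The Schur complement formula gives
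$$H_{JJ}=\eta^2\big(\eta^2I+A_J^TG_JA_J\big)^{-1}.\tag{3}$$
We have $\operatorname{tr}G_\emptyset=Z-(n-N)$. The matrix $G_J-G_\emptyset$ is positive semidefinite, with norm at most $1$ and rank at most $|J|$. Hence
$$Z-(n-N)\le\operatorname{tr}G_J\le Z+|J|.\tag{4}$$
Throughout, $\eta_k=15k/\sqrt n$.

**Lemma 4.** *Suppose the entries of $A$ are independent and standardized, and let $1\le k\le n/225$ be an integer. Then*
$$\mathbb P\big(Z(\eta_k)\le3k\big)\le2e^{-k/8}.$$
*If the entries are also $\kappa$-subgaussian, this probability is at most $4e^{-ck^2}$, with $c=c(\kappa)$.*

*Proof.* Take $\eta=\eta_k$, so that $\eta^2\le k$. For $|J|=k$ and $j\in J$, put $q_j=X_j^TG_JX_j$. Let $\mathcal B_J$ be the event that $\operatorname{tr}G_J\le4k$ and more than $k/2$ of the $q_j$ exceed $16k$.

Condition on $A_{J^c}$, and suppose $\operatorname{tr}G_J\le4k$. The $q_j$ are then independent with mean at most $4k$, so each exceeds $16k$ with probability at most $1/4$. Thus $\mathbb P(\mathcal B_J)\le e^{-k/8}$.

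In the subgaussian case, note that $\sum_{j\in J}q_j$ is a quadratic form in the entries of $A_J$, with matrix $I_k\otimes G_J$. This matrix has norm at most $1$, and its trace and squared Hilbert–Schmidt norm are at most $4k^2$. On $\mathcal B_J$ the form exceeds $8k^2$. Hanson–Wright gives $\mathbb P(\mathcal B_J)\le2e^{-ck^2}$.

Now suppose $Z\le3k$. By (4), $\operatorname{tr}G_J\le4k$ for every $k$-set $J$. The average of $\operatorname{tr}H_{JJ}$ over these sets is $kZ/n$, so at least half of them satisfy $\operatorname{tr}H_{JJ}\le6k^2/n$.

On the other hand, $(M^{-1})_{jj}\ge1/M_{jj}$ for positive definite $M$. So if $\mathcal B_J$ fails, (3) gives
$$\operatorname{tr}H_{JJ}\ge\sum_{j\in J}\frac{\eta^2}{\eta^2+q_j}\ge\frac k2\cdot\frac{\eta^2}{17k}=\frac{225k^2}{34n}>\frac{6k^2}n.$$
Thus $Z\le3k$ forces $\mathcal B_J$ for at least half of all $k$-sets. By Markov's inequality, $\mathbb P(Z\le3k)\le2\max_J\mathbb P(\mathcal B_J)$. ∎

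## 3. Proof of Theorem 1

Let $L\ge450$ be a constant, to be chosen depending only on $\kappa$. We prove the second assertion for $K\ge2Ll$. The first then follows by taking $l=1$ and decreasing $c$. Put
$$\tau=K/\sqrt n,\qquad\mathcal E=\{s_{n+1-l}(A)>\tau\}.$$

If $K>2n$, then on $\mathcal E$ we have $\|A\|_{HS}^2\ge n\tau^2/2\ge n^2+K^2/4$. Hanson–Wright bounds the probability of this by $2e^{-cK^2}$.

So assume $K\le2n$, and let $k=\lfloor K/L\rfloor$. Then $2l\le k\le n/225$ and $k\ge K/(2L)$.

Write $A=[X\ B]$, where $X$ consists of the first $k$ columns. Let $P$ be the spectral projection of $BB^T$ for the interval $[0,\tau^2]$. Let $R$ be zero on the range of $P$, and the inverse of $BB^T$ on the orthogonal complement. Define
$$Q=\tau^2R-P,\qquad q=\operatorname{tr}Q,\qquad W=X^TQX.$$
The matrix $Q$ depends only on $B$, and $\|Q\|\le1$.

**Step 1: $Q$ has large trace.** Suppose that $\mathcal E$ holds and $Z(\eta_k)>3k$. Then $AA^T$ has at most $l-1$ eigenvalues in $[0,\tau^2]$. By interlacing, $\operatorname{rank}P\le l-1+k\le2k$. By (4),
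$$3k<\operatorname{tr}G_{[k]}(\eta_k)\le\operatorname{rank}P+\eta_k^2\operatorname{tr}R.$$
Hence $\tau^2\operatorname{tr}R\ge k\tau^2/\eta_k^2\ge(L/15)^2k\ge(L+2)k$, which gives $q\ge Lk$. Also,
$$\|Q\|_{HS}^2\le\tau^2\operatorname{tr}R+\operatorname{rank}P=q+2\operatorname{rank}P\le2q.$$
So the event
$$\mathcal F=\{q\ge Lk,\ \|Q\|_{HS}^2\le2q\}$$
holds. This event depends only on $B$.

**Step 2: on $\mathcal E$, half the eigenvalues of $W$ are nonpositive.** For $y\in\mathbb R^k$ let $w(y)=(y,-B^TRXy)\in\mathbb R^n$. Since $BB^TR=I-P$ and $RBB^TR=R$,
$$Aw(y)=PXy,\qquad|w(y)|^2=|y|^2+y^TX^TRXy.$$
Therefore
$$\tau^2|w(y)|^2-|Aw(y)|^2\ge y^TWy.$$
The map $w$ is linear and injective. If $W$ had $l$ positive eigenvalues, the min–max principle would give $s_{n+1-l}(A)\le\tau$. So on $\mathcal E$, at least $k-l+1\ge k/2$ eigenvalues of $W$ are nonpositive.

**Step 3: concentration in trace norm.** Condition on a value of $B$ for which $\mathcal F$ holds. Then $\mathbb EW=qI_k$. On $\mathcal E$, Step 2 shows that the trace norm of $W-qI_k$ is at least $kq/2$.

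Let $\mathcal N$ be a $1/2$-net, in operator norm, of the unit ball of symmetric $k\times k$ matrices. By the volume bound we may take $|\mathcal N|\le5^{k^2}$. By duality of the trace and operator norms, on $\mathcal E$ some $T\in\mathcal N$ satisfies
$$\operatorname{tr}\big(T(W-qI_k)\big)\ge kq/4.\tag{5}$$
For fixed $T$, the variable $\operatorname{tr}(TW)$ is a quadratic form in the entries of $X$ with matrix $T\otimes Q$. We have $\|T\otimes Q\|\le1$ and $\|T\otimes Q\|_{HS}^2\le2kq$. By Hanson–Wright, (5) has probability at most
$$2e^{-c_1kq}\le2e^{-c_1Lk^2},$$
where $c_1$ depends only on $\kappa$. Choose $L=\max(450,3/c_1)$. A union bound over $\mathcal N$ gives $\mathbb P(\mathcal E\cap\mathcal F)\le2e^{-k^2}$.

By Step 1 and Lemma 4,
$$\mathbb P(\mathcal E)\le\mathbb P\big(Z(\eta_k)\le3k\big)+\mathbb P(\mathcal E\cap\mathcal F)\le4e^{-ck^2}+2e^{-k^2}.$$
Since $k\ge K/(2L)$, the theorem follows. ∎

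## 4. Proof of Theorem 2

All constants in this section are absolute. We begin with a geometric lemma.

**Lemma 5.** *Let $(u_j)_{j\in T}$ be a finite family of unit vectors in a Euclidean space of dimension at most $2m$, with $|T|\ge m$. Let $J$ be a uniformly random $m$-subset of $T$. With probability at least $1-e^{-m/8}$,*
$$\frac1{|T|}\sum_{j\in T}\operatorname{dist}^2\big(u_j,\operatorname{span}(u_i:i\in J)\big)\le\frac{63}{64}.$$

*Proof.* It suffices to draw $m$ indices with replacement. Indeed, the set drawn can be completed at random to a uniform $m$-subset, and this only decreases the distances.

Before a given draw, let $w_j$ be the component of $u_j$ orthogonal to the vectors already drawn. Put
$$\Sigma=\frac1{|T|}\sum_jw_jw_j^T,\qquad\varphi=\operatorname{tr}\Sigma.$$
Initially $\varphi=1$. Let $\Sigma^+$ be the pseudoinverse of $\Sigma$. If we draw $i$ with $w_i\neq0$, then $\varphi$ decreases by
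$$\frac{w_i^T\Sigma w_i}{|w_i|^2}\ge\frac{|w_i|^2}{w_i^T\Sigma^+w_i}.$$
This is Cauchy–Schwarz, using that $w_i$ lies in the range of $\Sigma$.

If $\varphi>7/8$, at least $3/4$ of the indices satisfy $|w_i|^2\ge1/2$. The average of $w_i^T\Sigma^+w_i$ is $\operatorname{rank}\Sigma\le2m$, so at least $3/4$ of the indices satisfy $w_i^T\Sigma^+w_i\le8m$.

Call a draw successful if $\varphi\le7/8$ beforehand, or if it decreases $\varphi$ by at least $1/(16m)$. Each draw is successful with conditional probability at least $1/2$. By Azuma–Hoeffding, with probability at least $1-e^{-m/8}$ there are at least $m/4$ successes. In that case the final value of $\varphi$ is at most $63/64$. ∎

### Setup

By scaling, take $\sigma=1$. We may assume that the columns have a density. Otherwise replace $A$ by $\sqrt{1-\delta^2}A+\delta\Gamma_n$, with $\Gamma_n$ independent of $A$, and let $\delta\to0$ using Fatou's lemma.

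Let $m=\lfloor2^{-16}K\rfloor$, so that $m\le2^{-16}n$. We may assume $m\ge1$, and it suffices to prove a bound $Ce^{-cm}$. Extend the columns of $A$ to an i.i.d. sequence $X_1,\dots,X_{n+2m}$, with mean $\mu$. Almost surely, any $n$ of these vectors are linearly independent.

For $T\subset[n+2m]$ let $S_T=\sum_{j\in T}X_jX_j^T$. Let $\Pi_T$ be the orthogonal projection of $\mathbb R^{n+2m}$ onto the space of linear relations
$$\Big\{a:\ \operatorname{supp}a\subset T,\ \sum_ja_jX_j=0\Big\},$$
and put $\pi_T(j)=|\Pi_Te_j|^2$. If $|T|>n$, then $\sum_{j\in T}\pi_T(j)=|T|-n$. For $j\in T$, the Sherman–Morrison formula gives
$$\pi_T(j)=1-X_j^TS_T^{-1}X_j=\frac1{1+X_j^TS_{T\setminus\{j\}}^{-1}X_j}>0.\tag{6}$$
Let $u_j=\Pi_Te_j/|\Pi_Te_j|$. For $J\subset T$, the range of $\Pi_{T\setminus J}$ consists of the vectors in the range of $\Pi_T$ that are orthogonal to all $u_i$, $i\in J$. Consequently
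$$\frac{\pi_{T\setminus J}(j)}{\pi_T(j)}=\operatorname{dist}^2\big(u_j,\operatorname{span}(u_i:i\in J)\big).\tag{7}$$

Fix $J=\{n+1,\dots,n+m\}$, and let $T_k=[n+m+k]$ for $0\le k\le m$. Put $p=2^{-8}$ and $\theta=2^{-17}n/m$. For $1\le k\le m$ and $j\in T_k\setminus J$, define
$$\Delta_k(j)=\frac1{\pi_{T_k\setminus J}(j)}-\frac1{\pi_{T_k}(j)},\qquad E_k=\{\Delta_k(n+m+k)\ge\theta\},\qquad V=\sum_{k=1}^m\mathbf 1_{E_k}.$$
We show that exchangeability makes $V$ large, whereas a large value of $s_n(A)$ makes $V$ small.

### Step 1: counting backward

Let $p_k$ be the proportion of $j\in T_k\setminus J$ with $\Delta_k(j)\ge\theta$. We claim that
$$\mathbb P(p_k<p)\le e^{-m/8}.\tag{8}$$
By exchangeability, the law of $p_k$ is unchanged if $J$ is replaced by an independent uniform $m$-subset of $T_k$. The range of $\Pi_{T_k}$ has dimension $m+k\le2m$. By Lemma 5, with probability at least $1-e^{-m/8}$ the average of the ratios (7) over $j\in T_k$ is at most $63/64$.

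In that case, at least a proportion $1/128$ of the indices in $T_k$ have ratio at most $127/128$. Discard those in $J$ and those with $\pi_{T_k}(j)>2^{10}m/n$. Each of these two sets has at most $|T_k|/512$ elements, the second because $\sum_j\pi_{T_k}(j)\le2m$. At least $p|T_k|$ indices remain, and each of them satisfies
$$\Delta_k(j)\ge\frac1{128\,\pi_{T_k}(j)}\ge\theta.$$
This proves (8).

Let $\mathcal G_k$ be the $\sigma$-field generated by the functions of $X_1,\dots,X_{n+2m}$ that are symmetric in $(X_j)_{j\in T_k\setminus J}$. Then $\mathcal G_m\subset\dots\subset\mathcal G_0$ and $E_k\in\mathcal G_{k-1}$. Averaging over permutations of $T_k\setminus J$ gives $\mathbb P(E_k\mid\mathcal G_k)=p_k$. Apply Azuma–Hoeffding in the order $k=m,\dots,1$, and use (8):
$$\mathbb P(V\le pm/2)\le me^{-m/8}+e^{-p^2m/2}.\tag{9}$$

### Step 2: counting forward

Consider the following event, which depends only on $A$:
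$$\Omega=\big\{s_n(A)>K/\sqrt n,\ \ |A^{-1}\mu|^2\le16mn/K^2\big\}.$$
By (6),
$$\Delta_k(n+m+k)=X_{n+m+k}^TD_kX_{n+m+k},\qquad D_k=S_{T_{k-1}\setminus J}^{-1}-S_{T_{k-1}}^{-1}.$$
The matrix $D_k$ depends only on the earlier vectors. It has rank at most $m$, and $0\preceq D_k\preceq(AA^T)^{-1}$. So on $\Omega$,
$$\mathbb E\big[\Delta_k(n+m+k)\mid(X_j)_{j\in T_{k-1}}\big]\le\operatorname{tr}D_k+\mu^TD_k\mu\le17mn/K^2.$$
By Markov's inequality, on $\Omega$ the conditional probability of $E_k$ is at most $17\cdot2^{17}m^2/K^2\le p/4$. Azuma–Hoeffding, now in the order $k=1,\dots,m$, gives
$$\mathbb P\big(\Omega\cap\{V>pm/2\}\big)\le e^{-p^2m/8}.$$
Together with (9), this shows $\mathbb P(\Omega)\le Ce^{-cm}$.

### Step 3: the mean

Choose $m$ disjoint groups of columns of $A$, each of size $g=\lfloor n/m\rfloor\ge n/(2m)$. The average $\bar X$ of a group satisfies $\mathbb E|\bar X-\mu|^2\le n/g\le2m$. By independence, with probability at least $1-2^{-m}$ some group has $|\bar X-\mu|\le2\sqrt m$.

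Note that $|A^{-1}\bar X|=g^{-1/2}$. If also $s_n(A)>K/\sqrt n$, then, since $K\le n$,
$$|A^{-1}\mu|\le\sqrt{2m/n}+2\sqrt{mn}/K\le4\sqrt{mn}/K.$$
Therefore $\mathbb P(s_n(A)>K/\sqrt n)\le\mathbb P(\Omega)+2^{-m}\le Ce^{-cm}$. ∎

## 5. Proof of Theorem 3

By (2), fix $b\ge2$ such that every entry $\xi$ satisfies
$$\mathbb E[\xi^2;|\xi|>b]\le1/10.\tag{10}$$
Constants in this section depend only on $b$. The next lemma is a small ball estimate of a known type (compare [7, Section 2.2]). We include a short proof.

**Lemma 6.** *Let $X=(\xi_i)$ have independent standardized coordinates satisfying (10), and let $0\preceq G\preceq I$ be deterministic. Then*
$$\mathbb P\big(X^TGX\le\tfrac1{16}\operatorname{tr}G\big)\le3e^{-c\operatorname{tr}G}.$$

*Proof.* Let $S=\{i:|\xi_i|\le b\}$. Each index lies in $S$ independently, with probability at least $39/40$. Since $\sum_iG_{ii}^2\le\operatorname{tr}G$, Hoeffding's inequality shows that $\sum_{i\in S}G_{ii}\ge\frac12\operatorname{tr}G$ except with probability at most $e^{-\operatorname{tr}G/4}$.

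Condition on such a set $S$ and on the coordinates outside it. By (10), each coordinate in $S$ has conditional second moment at least $9/10$ and conditional mean at most $2/39$ in absolute value. Its conditional variance is thus at least $1/2$.

Let $X'$ be a conditionally independent copy of $X$, and put $Y=X-X'$. The coordinates of $Y$ are independent, centered and bounded by $2b$, and $\mathbb EY^TGY\ge\frac12\operatorname{tr}G$. If both $X$ and $X'$ satisfy the inequality in the lemma, then $Y^TGY\le\frac14\operatorname{tr}G$. By Hanson–Wright, this has probability at most $2e^{-c\operatorname{tr}G}$. Taking square roots completes the proof. ∎

**Lemma 7.** *Let $A$ be $N\times n$, with independent standardized entries satisfying (10). Let $k\ge1$ be an integer with $0\le n-N\le k\le n/225$. Then, for every $j$,*
$$\mathbb P\big(nH_{jj}(\eta_k)>1800k\big)\le Ce^{-ck}.$$

*Proof.* By Lemma 4 and (4), $\operatorname{tr}G_{\{j\}}(\eta_k)\ge2k$ except with probability at most $2e^{-k/8}$. The matrix $G_{\{j\}}$ is independent of $X_j$. So Lemma 6 gives $X_j^TG_{\{j\}}X_j\ge k/8$ except with probability at most $Ce^{-ck}$. In that case (3) yields $nH_{jj}\le225k^2/(k/8)=1800k$. ∎

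From now on $A=A_n$. Put $h_j=nH_{jj}(\eta_1)$. By monotonicity in $\eta$, Lemma 7 gives $\mathbb P(h_j>1800k)\le Ce^{-ck}$ for $1\le k\le n/225$. For larger $k$ this probability is zero, because $h_j\le n$. Hence
$$\mathbb Eh_j^2\le C\qquad\text{for all }n\text{ and }j.\tag{11}$$

### Step 1: projected columns are asymptotically Gaussian

Fix $r\ge1$. For an $r$-set $J\subset[n]$, let $U_J$ be an $n\times r$ matrix with orthonormal columns lying in $\ker A_{J^c}^T$, chosen as a measurable function of $A_{J^c}$. Put $W_J=U_J^TA_J$. We claim that, for every sequence of $r$-sets $J=J_n$,
$$W_J\to\Gamma_r\quad\text{in distribution as }n\to\infty.\tag{12}$$

Apply Lemma 7 to the $(n-r)\times n$ matrix $A_{J^c}^T$, with $k=\lfloor\sqrt n\rfloor$. Its matrix $H$ is the identity on $\ker A_{J^c}^T$, so $H\succeq U_JU_J^T$. By a union bound, with probability tending to one, every row of $U_J$ has squared norm at most $1800/\sqrt n$.

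Condition on such a value of $A_{J^c}$. For a fixed $r\times r$ matrix $T$, the variable $\operatorname{tr}(T^TW_J)$ is a linear combination of the independent entries of $A_J$. Its coefficients are the entries of $U_JT$. Their squares sum to $\|T\|_{HS}^2$, and each is at most $Cn^{-1/4}\|T\|_{HS}$ in absolute value. Thus (2) implies Lindeberg's condition. The central limit theorem and the Cramér–Wold device [6] prove (12).

Since the sequence $J_n$ was arbitrary, (12) also holds for a uniformly random $r$-set independent of $A$.

### Step 2: the least singular value is not too small

We show that, for $0<\varepsilon\le1$,
$$\limsup_{n\to\infty}\mathbb P\big(s_n(A)\le\varepsilon/\sqrt n\big)\le C\sqrt\varepsilon.\tag{13}$$

Suppose that $s_n(A)\le\varepsilon/\sqrt n$ and $\frac1n\sum_jh_j^2\le L$. Let $v$ be a unit right singular vector for $s_n(A)$. Then $H(\eta_1)\succeq\frac12vv^T$, so $nv_j^2\le2h_j$.

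The numbers $nv_j^2$ therefore have average $1$ and mean square at most $4L$. By the Paley–Zygmund inequality, at least $n/(16L)$ indices satisfy $nv_j^2\ge1/2$. Since $U_{\{j\}}^TAv=v_jW_{\{j\}}$, each of these indices satisfies $|W_{\{j\}}|\le\sqrt2\,\varepsilon$.

Markov's inequality and (11) now give
$$\mathbb P\big(s_n(A)\le\varepsilon/\sqrt n\big)\le\frac CL+\frac{16L}n\sum_{j=1}^n\mathbb P\big(|W_{\{j\}}|\le\sqrt2\,\varepsilon\big).$$
By (12) with $r=1$, the upper limit of the right side is at most $C/L+32L\varepsilon$. Taking $L=\varepsilon^{-1/2}$ proves (13).

### Step 3: sampling rows of the inverse

Let $J$ be a uniformly random $r$-set independent of $A$. Define
$$\alpha_n=\frac1{n\,s_n(A)^2},\qquad\beta_{n,r}=\frac1{r\,s_r(W_J)^2},$$
with the value $0$ when the matrix in question is singular.

Suppose $A$ is invertible, and let $y_1^T,\dots,y_n^T$ be the rows of $A^{-1}$. Let $Y_J$ be the matrix formed by the rows in $J$. Then $Y_JA_{J^c}=0$ and $Y_JA_J=I_r$. Also, $\ker A_{J^c}^T$ has dimension exactly $r$. It follows that $Y_J=W_J^{-1}U_J^T$, and so
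$$\alpha_n=\Big\|\frac1n\sum_{j=1}^ny_jy_j^T\Big\|,\qquad\beta_{n,r}=\Big\|\frac1r\sum_{j\in J}y_jy_j^T\Big\|.$$
The variance of a sample mean without replacement is at most its variance with replacement. Therefore
$$\mathbb E_J|\alpha_n-\beta_{n,r}|^2\le\mathbb E_J\Big\|\frac1r\sum_{j\in J}y_jy_j^T-\frac1n\sum_{j=1}^ny_jy_j^T\Big\|_{HS}^2\le\frac1{rn}\sum_{j=1}^n|y_j|^4.\tag{14}$$

If $s_n(A)>\varepsilon/\sqrt n$ with $\varepsilon\le1$, then
$$(A^TA)^{-1}\preceq\big(\eta_1^{-2}+s_n(A)^{-2}\big)H(\eta_1)\preceq\frac{2n}{\varepsilon^2}H(\eta_1).$$
Comparing diagonal entries gives $|y_j|^2\le2h_j/\varepsilon^2$. Combining this with (11), (13) and (14), we obtain, for every $\delta>0$,
$$\limsup_{n\to\infty}\mathbb P\big(|\alpha_n-\beta_{n,r}|>\delta\big)\le C\sqrt\varepsilon+\frac C{r\varepsilon^4\delta^2}.$$
Letting $r\to\infty$ and then $\varepsilon\to0$ gives
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb P\big(|\alpha_n-\beta_{n,r}|>\delta\big)=0.\tag{15}$$

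For fixed $r$, (12) and the continuous mapping theorem show that $\beta_{n,r}$ converges in distribution to $1/(r\,s_r(\Gamma_r)^2)$. By Edelman's theorem (1), these limits converge in distribution as $r\to\infty$ to $\zeta^{-2}$, where $\mathbb P(\zeta>K)=e^{-K^2/2-K}$ for $K\ge0$.

These two convergences and (15) are the hypotheses of the standard approximation theorem for weak convergence [2, Theorem 3.2]. It gives $\alpha_n\to\zeta^{-2}$ in distribution. By (13), $A$ is invertible with probability tending to one. Hence $\sqrt n\,s_n(A)\to\zeta$ in distribution, and the law of $\zeta$ is continuous. ∎

## 6. A remaining question

For i.i.d. standardized entries with heavy tails, Theorem 2 gives exponential decay uniformly in $n$, and Theorem 3 gives Gaussian decay in the limit. We do not know whether the bound $2e^{-c\min(K^2,n)}$ holds for all $n$ and $K$ in this case, with $c$ depending on the law.
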